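\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\one{\mathbf{1}}
\def\Cs{C_{\rm sum}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\Mx{\mathcal{M}}

\begin{document}
\title{A Harmonic Law for the Sum Capacity of the $K$-User Multiple-Antenna Ergodic Fading Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter with $M\ge2$ antennas serves $K$ single-antenna users over fast fading. Each receiver knows its channel, and the transmitter has only statistical or finite-rate knowledge. This channel is known to have one degree of freedom. We determine the next term of its sum capacity. For every fading law with bounded density of directions, the sum capacity at signal-to-noise ratio $\rho$ is at most
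\[
\log\rho+\Big(\frac12+\frac13+\dots+\frac1K+o(1)\Big)\log\log\rho ,
\]
and equality holds whenever the users occupy disjoint sets of directions. For overlapping users we give upper and lower bounds with the same harmonic factor, which meet when the overlap is shared by all users. The gain over time division is then unbounded, whereas superpositions of Gaussian codebooks gain only a constant. The code stacks multilevel constellations derived from Besicovitch sets. The converse ranks the users in each channel use by how finely they resolve the input, and shows that a gain arises only at the record minima of this ranking.
\end{abstract}

\begin{IEEEkeywords}
Broadcast channel, ergodic capacity, imperfect channel knowledge, MIMO, structured codes.
\end{IEEEkeywords}

\section{Introduction}

When fading is known only at the receiver, structured codes come close to the capacity of the point-to-point and multiple-access channels. Building on Erez and Zamir~\cite{EZ}, Hindy and Nosratinia~\cite{HN} gave a lattice scheme for both channels whose gap to capacity is independent of the signal-to-noise ratio (SNR) for broad classes of fading. Luzzi and Vehkalahti~\cite{LV} obtained a constant gap with division algebras, and Campello \emph{et al.}~\cite{CLB} reached the single-antenna ergodic capacity with algebraic lattices. In these channels capacity is attained by Gaussian inputs, and the aim of a structured code is to match them.

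The broadcast channel, taken up in~\cite{HN2}, is much less understood. With one transmit antenna, Tse and Yates~\cite{TY} found the two-user capacity region to within a constant. With several antennas and isotropic fading the multiplexing gain collapses to one~\cite{JG}, and zero forcing with a fixed feedback rate is interference limited~\cite{Jindal}. Lapidoth \emph{et al.}~\cite{LSW} conjectured that the collapse occurs whenever the transmitter's knowledge has finite precision. Davoodi and Jafar~\cite{DJ} proved this for any number of users by counting aligned images. Their argument leaves a term of order $\log\log{\rm SNR}$ for each additional user (see also~\cite{DJ2}). We know of no published result that decides whether this term is real, or how it depends on the number of users. The answer determines whether the constant-gap picture of~\cite{HN} carries over to the downlink.

This paper shows that the term is real and that it grows logarithmically, not linearly, with the number of users. Put
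\[
\gamma_K=\frac12+\frac13+\dots+\frac1K .
\]
Theorems~\ref{th:ach} and~\ref{th:conv} show that the sum capacity at SNR $\rho$ satisfies
\begin{equation}\label{eq:main}
\delta\,\gamma_K-o(1)\ \le\ \frac{\Cs(\rho)-\log\rho}{\log\log\rho}\ \le\ \tau\,\gamma_K+o(1).
\end{equation}
The parameters $\delta,\tau\in[0,1]$, defined in~\eqref{eq:par}, measure how much the users' direction laws differ. Both equal one for users in disjoint angular regions. Hence $\gamma_K$ is exactly the largest possible coefficient, and two antennas suffice to attain it. When $\delta<\tau$ we do not determine the coefficient exactly.

The code uses a signal with order $\log\rho$ binary layers, whose beam null drifts slowly from layer to layer. A user anywhere in a prescribed set of directions misses about $\log\log\rho$ layers, which frees room for additional data. These data must also be decoded by every user who is served at a lower power level. Room shared by $r$ users is worth $1/r$ of its size, which gives $\gamma_K$. The layered construction is that of Sawyer~\cite{Sawyer} and Keich~\cite{Keich} for Besicovitch sets. Prescribing the directions is a finite form of theorems of Davies~\cite{Davies} and Falconer~\cite{Falconer}. The schedule recalls randomized time division~\cite{HP} and the higher-order messages of Maddah-Ali and Tse~\cite{MAT}.

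The converse starts from the collision estimate that underlies both~\cite{DJ} and Kaufman's proof of the projection theorem~\cite{Kaufman}. Applied to successive pairs of users, that estimate costs $\log\log\rho$ each time. We instead describe the messages one user at a time, and pay this price in a channel use only when the new user resolves the input more finely than all earlier users. In a random order the $r$th user does so with probability at most $1/r$. The main work is to show that all other channel uses are free. For this we adapt Lenglart's domination argument~\cite{Lenglart} and use the Hardy--Littlewood maximal theorem.

Logarithms are in base 2. The floor $\lfloor\cdot\rfloor$ acts on all real and imaginary parts, and $a\wedge b$, $a\vee b$ denote minimum and maximum. The letter $C$ stands for constants that may depend on $M$, $K$ and the fading law, but not on $\rho$ or the block length $n$. The constants $C_\epsilon$ may also depend on $\epsilon$ and on choices made for that $\epsilon$.

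\section{Channel Model and Multilevel Signals}

User $j\in\{1,\dots,K\}$ receives
\[
y_{j,t}=h_{j,t}^Tx_t+z_{j,t},\qquad t=1,\dots,n,
\]
where $x_t\in\mathbb C^M$, $M\ge2$, $K\ge 2$, and the noise is i.i.d.\ $\mathcal{CN}(0,1)$. We call each $t$ a \emph{slot}. The tuples $(s_t,h_{1,t},\dots,h_{K,t})$ are i.i.d.\ over time. The side information $s_t$ takes finitely many values and is known to all terminals; it is constant if the transmitter knows only the statistics. Receiver $j$ also knows $h_{j,t}$. The codeword is a function of $s^n$ and of independent uniform messages $W_1,\dots,W_K$, and $\sum_t\E\|x_t\|^2\le n\rho$.

The \emph{direction} $\theta_j$ is $h_j$ modulo complex scalars, represented by a fixed choice of unit vector. We assume that $\E|\log\|h_j\||<\infty$, and that given $s$ the direction has a density $f_j(\cdot|s)\le B$ with respect to the uniform law. Let $P_j$ be the law of $(s,\theta_j)$, and define
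\begin{equation}\label{eq:par}
\delta=\min_i\sup_A\Big[P_i(A)-\max_{j\ne i}P_j(A)\Big],\qquad
\tau=1-\E\int\min_jf_j(\theta|s)\,d\theta .
\end{equation}
For uniform $\theta$, $x\neq0$ and $0\le a\le1$, the probability that $|\theta^Tx|\le a\|x\|$ is $1-(1-a^2)^{M-1}$. Hence
\begin{equation}\label{eq:ball}
a^2\le\P\big(|\theta^Tx|\le a\|x\|\big)\le(M-1)a^2 .
\end{equation}
For a fixed vector $h$ and a random vector $X$ of finite power, write $I_h(X)=I(X;h^TX+Z)$ with $Z\sim\mathcal{CN}(0,1)$.

\begin{lemma}\label{le:basic}
We have $|I_{ch}(X)-I_h(X)|\le|\log|c|^2|$ for $c\neq0$, and $|I_h(X)-H(\lfloor h^TX\rfloor)|\le C$.
\end{lemma}
\begin{proof}
Let $A=h^TX$ and, by symmetry, $|c|\ge1$. Write $A+Z=(A+Z_1)+Z_2$ with independent Gaussian $Z_1,Z_2$ and ${\rm var}\,Z_1=|c|^{-2}$. The difference in the first claim is $I(A;Z_2|A+Z)\le I(Z_2;Z_1+Z_2)=\log|c|^2$. For the second, $I(A;A+Z|\lfloor A\rfloor)\le\log\frac32$. Also $H(\lfloor A\rfloor|A+Z)\le H(\lfloor A\rfloor-\lfloor A+Z\rfloor)\le C$, since the last variable has bounded second moment.
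\end{proof}

The next lemma provides a signal that is $\log\log\Lambda$ bits smaller when viewed from a prescribed set of directions.

\begin{lemma}\label{le:hole}
Fix a measurable set $A$ of directions, finitely many direction laws $Q_j$ with bounded densities, and $\epsilon>0$. For every $\Lambda\ge4$ there is a random vector $V$ with $\|V\|\le C_\epsilon\Lambda$ such that, for all $j$,
\[
\big|\E_{\theta\sim Q_j}I_\theta(V)-2\log\Lambda+Q_j(A)\log\log\Lambda\big|\le\epsilon\log\log\Lambda+C_\epsilon .
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{ap:hole}.
\end{proof}

\section{Achievable Sum Rate}

\begin{theorem}\label{th:ach}
As $\rho\to\infty$, $\ \Cs(\rho)\ge\log\rho+(\delta\gamma_K-o(1))\log\log\rho$.
\end{theorem}

\begin{proof}
If $\delta=0$,, serve one user. Otherwise fix $\epsilon\in(0,\delta)$ and put $\delta'=\delta-\epsilon$. Choose sets $A_1,\dots,A_K$ with $P_i(A_i)\ge b_i+\delta'$, where $b_i=\max_{j\ne i}P_j(A_i)$. Let $\ell=\log\rho$, $L=\log\ell$ and $\Lambda=\rho^{1/(2K)}$. For each value of $s$, let $V^{(i)}$ be given by Lemma~\ref{le:hole} for the section of $A_i$ at $s$ and the conditional laws of the directions.

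\emph{Encoding:} Divide the slots equally among the $K!$ orders $\pi=(\pi_1,\dots,\pi_K)$ of the users. A slot of order $\pi$ carries the sum of $K$ independent layers
\[
U_r=\Lambda^{r-1}\big(V^{(\pi_{r+1})}+G_r\big)\quad(r<K),\qquad U_K=\sqrt{\rho/(4M)}\,G_K ,
\]
where the $G_r$ are standard Gaussian vectors. Put $X_r=U_1+\dots+U_r$ and $X_0=0$. The power of $X_K$ is below $\rho$ when $\rho$ is large. Layer $r$ is addressed to the set $D_r(\pi)=\{\pi_1,\dots,\pi_r\}$.

Each nonempty set $D$ of users has a message $m_D$ of rate $R_D$, which may be assigned to any member of $D$. For every value of the tuple $(m_{D'})_{D'\supseteq D}$, draw an independent i.i.d.\ codeword for layer $|D|$ of the slots with $D_{|D|}(\pi)=D$. One symbol is drawn for each value of $s$, and the one indexed by $s_t$ is sent.

Let $J_j(X)=I(X;h_j^TX+Z|h_j,s)$. For a unit vector $u$ and $1\le r<K$,
\[
u^TX_r+Z=\Lambda^{r-1}\big(u^TV^{(\pi_{r+1})}+u^TG_r\big)+\big(u^TX_{r-1}+Z\big).
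\]
The last bracket is independent of the first and has variance at most $C_\epsilon\Lambda^{2(r-1)}$. Since the first term contains Gaussian noise of variance $\Lambda^{2(r-1)}$, the last bracket raises the differential entropy by an amount in $[0,C_\epsilon]$. So $I_u(X_r)$ is within $C_\epsilon$ of $2(r-1)\log\Lambda+I_u(V^{(\pi_{r+1})})$. By Lemmas~\ref{le:basic} and~\ref{le:hole}, with $e=\epsilon L+C_\epsilon$,
\begin{equation}\label{eq:stack}
\big|J_j(X_r)-r\ell/K+L\,P_j(A_{\pi_{r+1}})\big|\le e\quad(1\le r<K),\qquad J_j(X_K)\ge\ell-e .
\end{equation}
Put $c_0=0$, $c_K=\ell$, and $c_r=r\ell/K-Lb_{\pi_{r+1}}$ for $1\le r<K$. With $\pi$ uniform and $r=|D|$, choose
\begin{equation}\label{eq:rates}
R_D=\E_\pi\Big[\one\{D_r(\pi)=D\}\Big(c_r-c_{r-1}+\one\{r\ge2\}\frac{\delta'L}{r}\Big)\Big]-3e .
\end{equation}
These rates are positive for large $\rho$.

\emph{Decoding:} User $j$ jointly decodes all $m_D$ with $j\in D$. The remaining layers are treated as noise with their true distribution.

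\emph{Error Probability:} For a wrong tuple of messages, let $\F$ be the family of sets $D\ni j$ whose codeword index differs from the true one. It is nonempty, and it is closed under taking subsets that contain $j$. Given $\pi$, let $p$ be the position of $j$. The layers of $\F$ in this slot form an interval $p,\dots,q$ if $D_p(\pi)\in\F$, and there are none otherwise. By the packing lemma~\cite{EK}, the error probability vanishes if, for all such $j$ and $\F$,
\begin{equation}\label{eq:pack}
\sum_{D\in\F}R_D<\E_\pi\Big[\one\{D_p(\pi)\in\F\}\big(J_j(X_q)-J_j(X_{p-1})\big)\Big].
\end{equation}
If $q<K$ then $\pi_{q+1}\ne j$, so~\eqref{eq:stack} gives $J_j(X_q)\ge c_q-e$ in all cases. If $p\ge2$ then, since $\pi_p=j$, it gives $J_j(X_{p-1})\le c_{p-1}-\delta'L+e$. The right side of~\eqref{eq:pack} is therefore at least
\[
\E_\pi\big[\one\{D_p(\pi)\in\F\}(c_q-c_{p-1})\big]+\delta'L\;\P\big(D_p(\pi)\in\F,\ p\ge2\big)-2e .
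\]
For $j\in D$ and $|D|=r$ we have $\P(D_p(\pi)=D)=\P(D_r(\pi)=D)/r$. Hence the left side of~\eqref{eq:pack} is this same expression with $2e$ replaced by $3e|\F|$, and~\eqref{eq:pack} holds.

Summing~\eqref{eq:rates} over $D$ gives $\ell+\delta'\gamma_KL-3(2^K-1)e$. Since $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{Upper Bound and Sum Capacity}

\subsection{Upper bound}

\begin{theorem}\label{th:conv}
For all sufficiently large $\rho$,
\[
\Cs(\rho)\le\log\rho+\tau\gamma_K\log\log\rho+C\log\log\log\rho .
\]
\end{theorem}

The theorem reduces to an entropy inequality for quantized projections. In it, $N\ge4$ is an integer that counts binary scales.

\begin{lemma}\label{le:main}
Let $\omega=(W_1,\dots,W_K)$ be finitely valued, with any joint law. Let $X=(X_1,\dots,X_n)$ be a function of $\omega$, where each $X_t\in\mathbb C^M$ lies in a set of diameter at most $2^N$ on which $\lfloor X_t/2^N\rfloor=0$. Let the directions $\theta_{j,t}$ be mutually independent, independent of $\omega$, and have densities at most $B$. Write $\theta_j=(\theta_{j,t})_t$ and $Y_j=(\lfloor\theta_{j,t}^TX_t\rfloor)_t$. Then
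\[
H(\omega)\le n\big(2N+\gamma_K\log N+C\log\log N\big)+\sum_jH(W_j|Y_j,\theta_j)+C\log\big(2+H(\omega)\big),
\]
where $C$ depends only on $M$, $K$ and $B$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
Take a sequence of codes with vanishing error probability. Let $N_0=\lceil\frac12\log\rho\rceil$ and write $x_t=2^{N_0}O_t+X_t$ with $O_t=\lfloor x_t/2^{N_0}\rfloor$. The power constraint gives $H(O^n)\le Cn$. The $X_t$ satisfy the conditions of Lemma~\ref{le:main} with $N=N_0+\lceil\log\sqrt{2M}\rceil$, and $2N\le\log\rho+C$.

Write $h_{j,t}=c_{j,t}\theta_{j,t}$. Given $O^n$, $Y_j$, $h_j^n$ and $s^n$, the unknown part of $h_{j,t}^Tx_t$ has variance at most $|c_{j,t}|^2$. So the true output carries at most $n\E\log(1+\|h_j\|^2)$ further bits about $\omega$. The $c_{j,t}$ are independent of $\omega$ given $(\theta_j,s^n)$. By Fano's inequality,
\begin{equation}\label{eq:fano}
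H(W_j|Y_j,\theta_j,s^n)\le Cn .
\end{equation}

Inequality~\eqref{eq:fano} involves only the law $P_j$, so we may couple the users as we wish. Let $f_0=\min_jf_j$. In each slot, with probability $\int f_0(\theta|s)d\theta$, give all users one common direction with density proportional to $f_0$. Otherwise draw their directions independently, with densities proportional to $f_j-f_0$. These densities are bounded because $s$ takes finitely many values. Let $E$ be the set of slots of the second kind, so that $\E|E|=\tau n$.

Let $\Xi$ consist of $s^n$, $E$, and the common directions and quantized outputs outside $E$. Each such output takes at most $C4^N$ values, so $I(\omega;\Xi)\le(1-\tau)n(2N+C)$. Given $\Xi$, Lemma~\ref{le:main} applies to the slots in $E$. Average over $\Xi$, using~\eqref{eq:fano} and the concavity of the logarithm:
\[
H(\omega)\le n\big(2N+\tau\gamma_K\log N+C\log\log N\big)+C\log\big(2+H(\omega)\big).
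\]
Divide by $n$ and let $n\to\infty$.
\end{proof}

The proof of Lemma~\ref{le:main} uses two estimates. The \emph{scale} of a vector $\Delta$ is
\[
\kappa(\Delta)=\min\{k\in\mathbb Z:\ k\ge0,\ \|\Delta\|\le2^k\}.
\]
By~\eqref{eq:ball}, a direction with density at most $B$ satisfies
\begin{equation}\label{eq:align}
\P(|\theta^T\Delta|\le2)\le C4^{-\kappa(\Delta)} .
\end{equation}
For a \emph{cut} $\sigma\in\{0,\dots,N\}$ and $k\in\{0,\dots,N\}$, define
\begin{equation}\label{eq:phi}
\varphi_k(\Delta)=\begin{cases}4^{-k}\,\one\{\|\Delta\|\le2^k\},&k<\sigma,\\[2pt]
4^{-k}\,\one\{|\theta^T\Delta|\le2^{k+3}\},&k\ge\sigma .\end{cases}
\end{equation}
The first estimate says that two inputs which differ above the cut collide exactly only as often as their coarse collisions predict. The loss is a factor $\log N$, rather than $N$.

\begin{lemma}\label{le:slot}
Let $\eta(0),\dots,\eta(N)$ be positive, with $\eta(k)=\eta(\sigma)/N$ for $k>\sigma$. Let $\nu$ be a nonzero, finitely supported measure on $\{\|\Delta\|\le2^N\}$. If $\theta$ has density at most $B$, then
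\[
\E_\theta\left[\frac{\int\eta(\kappa(\Delta)\wedge\sigma)\,\one\{|\theta^T\Delta|\le2\}\,d\nu}{\int\sum_k\eta(k)\varphi_k(\Delta)\,d\nu}\right]\le C\log N .
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{ap:slot}.
\end{proof}

The second estimate compares the probability of an output with its averages over boxes. For $d\ge0$ on $(\mathbb Z^2)^n$, let $\Mx d(y)$ be the largest average of $d$ over a product of $n$ squares centered at $y_1,\dots,y_n$. The squares may have different sizes.

\begin{lemma}\label{le:max}
In the setting of Lemma~\ref{le:main} there is a function $J$ of $\omega$, with $H(J)\le\log(1+H(\omega))+2$, such that for every $j$ the probability mass function $d_j$ of $Y_j$ given $(\theta_j,J)$ satisfies
\[
\E\log\frac{\Mx d_j(Y_j)}{d_j(Y_j)}\le n(\log\log N+C)+H(J).
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{ap:max}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:main}]
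We may assume $n\geq1$. Condition on $J$ throughout, and average over it at the end. This costs $H(J)$ and does not increase the equivocations. A prime denotes an independent copy $\omega'$ of $\omega$ and the variables it determines. The symbols $\E'$ and $\P'$ integrate over this copy only, and $\Delta_t=X'_t-X_t$.

\emph{Ranking the users:} Given $\omega$ and $\theta_j$, draw $\omega^*$ from the posterior law of $\omega$ given $(W_j,Y_j,\theta_j)$. Put
\[
\kappa_{j,t}=\kappa\big(X_t(\omega^*)-X_t\big).
\]
This is the scale down to which user $j$ resolves slot $t$. The draws are made independently for different users. So the vectors $(\kappa_{j,t})_t$ are conditionally independent given $\omega$, and their joint law does not depend on any ordering of the users.

For $0\le k<N$ let $w(k)=\frac1{2N}+2^{-k-2}$ and $\lambda(k)=-\log w(k)$. Then $\sum_kw(k)\le1$ and
\begin{equation}\label{eq:lambda}
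\lambda(k)\le\min\{\log N+1,\ k+2\}.
\end{equation}
Define functions of the cut, depending on $\omega$, by $v_{K+1,t}=0$ and
\begin{equation}\label{eq:value}
v_{j,t}(\sigma)=\E\Big[\one\{\kappa_{j,t}<\sigma\}\big(2(\sigma-\kappa_{j,t})+\lambda(\kappa_{j,t})\big)+v_{j+1,t}(\sigma\wedge\kappa_{j,t})\ \Big|\ \omega\Big].
\end{equation}
This is the budget in slot $t$ for users $j,\dots,K$, when $X_t$ is already known down to scale $\sigma$.

\emph{Describing the messages:} We construct increasing random data $\D_0,\dots,\D_K$. The data $\D_j$ include $W_1,\dots,W_j$, a cut $\sigma_t$ in every slot, and the cells $\lfloor X_t/2^{\sigma_t}\rfloor$. They are generated from $\omega$, $\theta_1,\dots,\theta_j$ and fresh randomness. Initially all cuts equal $N$ and $\D_0$ is trivial. Let $\sigma_t$ and $\sigma_t^+$ be the cuts of $\D_{j-1}$ and $\D_j$. We will arrange that
\begin{equation}\label{eq:step}
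I(\omega;\D_j|\D_{j-1})+\E\sum_tv_{j+1,t}(\sigma^+_t)\le\E\sum_tv_{j,t}(\sigma_t)+\mathcal E_j ,
\end{equation}
where
\[
\mathcal E_j=H(W_j|Y_j,\theta_j)+\E\log\frac{\Mx d_j(Y_j)}{d_j(Y_j)}+n(\log\log N+C).
\]
Fix $j$, drop it from $W_j,Y_j,\theta_j,d_j$, and write $v_t=v_{j+1,t}$. Note that $\theta$ is independent of $(\omega,\D_{j-1})$. Define weights, which do not depend on $\theta$, by
\[
\eta_t(k)=2^{-v_t(k\wedge\sigma_t)}\cdot\begin{cases}4^{-(\sigma_t-k)}w(k),&k<\sigma_t,\\ 1,&k=\sigma_t,\\ 1/N,&k>\sigma_t .\end{cases}
\]
Let $\varphi_{t,k}$ be~\eqref{eq:phi} with $\sigma_t$ and $\theta_t$. For $\mathbf k=(k_1,\dots,k_n)\in\{0,\dots,N\}^n$, put
\begin{align*}
G(\mathbf k)&=\E'\Big[\one\{W'=W\}\prod_t\varphi_{t,k_t}(\Delta_t)\Big],\qquad
Z_n=\sum_{\mathbf k}G(\mathbf k)\prod_t\eta_t(k_t),\\
Z_0&=\E'\Big[\one\{W'=W\}\prod_t\eta_t\big(\kappa(\Delta_t)\wedge\sigma_t\big)\one\{|\theta_t^T\Delta_t|\le2\}\Big].
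\end{align*}
Draw $\mathbf k$ with probability $p(\mathbf k)=G(\mathbf k)\prod_t\eta_t(k_t)/Z_n$. Obtain $\D_j$ by appending $\theta$, $\mathbf k$, $W$, and the cells $\lfloor X_t/2^{k_t}\rfloor$ for $t$ in $T=\{t:k_t<\sigma_t\}$. The new cuts are $\sigma_t^+=\sigma_t\wedge k_t$.

\emph{Lower bound on $Z_n$:} Equality of quantized outputs implies $|\theta_t^T\Delta_t|\le2$. Restrict $Z_0$ to the event $Y'=Y$, on which the copy has the posterior law, and apply Jensen's inequality:
\[
\E\log Z_0\ge\E\log\P'(W'=W,Y'=Y)+\E\sum_t\log\eta_t(\kappa_{j,t}\wedge\sigma_t).
\]
The first term on the right equals $\E\log d(Y)-H(W|Y,\theta)$. The $\kappa_{j,t}$ are independent of $\D_{j-1}$ given $\omega$. So by~\eqref{eq:value} the second term equals $-\E\sum_tv_{j,t}(\sigma_t)$.

Now pass from $Z_0$ to $Z_n$ one slot at a time. Let $Z_t$ be $Z_0$ with its factors for slots $i\le t$ replaced by $\sum_k\eta_i(k)\varphi_{i,k}(\Delta_i)$. Fix $\omega$, $\D_{j-1}$ and all directions except $\theta_t$. The factors of the other slots define a measure $\nu$ on $\Delta_t$ that does not depend on $\theta_t$. It is nonzero, since $\omega'=\omega$ contributes. By Lemma~\ref{le:slot} and Jensen's inequality, $\E\log(Z_{t-1}/Z_t)\le\log\log N+C$. Therefore
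\begin{equation}\label{eq:Z}
\E\log Z_n\ge\E\log d(Y)-H(W|Y,\theta)-\E\sum_tv_{j,t}(\sigma_t)-n(\log\log N+C).
\end{equation}

\emph{Cost of the new data:} Given $(\omega,\D_{j-1},\theta)$, the appended data are determined by $\mathbf k$. Hence, for any sub-probability $q$ on these data that depends only on $(\D_{j-1},\theta)$,
\begin{equation}\label{eq:var}
I(\omega;\D_j|\D_{j-1})\le\E\log\big(p(\mathbf k)/q\big).
\end{equation}
We take $q=Q\prod_ta_t(k_t)$. Here $a_t(k)$ equals $w(k)/3$, $1/3$ or $1/(3N)$ according as $k<\sigma_t$, $k=\sigma_t$ or $k>\sigma_t$, so that $\sum_ka_t(k)\le1$. It remains to define the sub-probability $Q$ on the message and the cells, given $\mathbf k$.

Let $\beta=\sqrt{2M}+8$, and let $c_t=2^{\sigma_t}\lfloor X_t/2^{\sigma_t}\rfloor$ be the corner of the known cell. A \emph{candidate} consists of a message $\hat W$ and, for each $t\in T$, the corner $\hat c_t$ of a cell of side $2^{k_t}$ inside the known cell. Associate with it the event
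\[
\mathcal A=\big\{W'=\hat W;\quad\|X'_t-\hat c_t\|\le\beta2^{k_t}\ (t\in T);\quad|\theta_t^T(X'_t-c_t)|\le\beta2^{k_t}\ (t\notin T)\big\}.
\]
Every such event is contained in
\[
\mathcal A_0=\big\{|\theta_t^T(X_t'-c_t)|\le2\beta\,2^{k_t\vee\sigma_t}\ \text{for all }t\big\},
\]
and each $\omega'$ belongs to at most $C_1^n$ of them, with $C_1=C_1(M)$. Thus $Q=\P'(\mathcal A)/(C_1^n\P'(\mathcal A_0))$ is a sub-probability.

For the true candidate, $\mathcal A$ contains the event that defines $G(\mathbf k)$. So $\P'(\mathcal A)\ge G(\mathbf k)\prod_t4^{k_t}$. On $\mathcal A_0$ we have $|Y'_t-Y_t|\le C2^{k_t\vee\sigma_t}$. So $\P'(\mathcal A_0)\le C^n\Mx d(Y)\prod_t4^{k_t\vee\sigma_t}$. These two bounds give
\[
\frac{p(\mathbf k)}q\le C^n\,\frac{\Mx d(Y)}{Z_n}\prod_t\frac{\eta_t(k_t)\,4^{(\sigma_t-k_t)^+}}{a_t(k_t)}
=(3C)^n\,\frac{\Mx d(Y)}{Z_n}\prod_t2^{-v_t(\sigma_t^+)} .
\]
Together with~\eqref{eq:Z} and~\eqref{eq:var}, this proves~\eqref{eq:step}.

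\emph{Counting records:} The data $\D_K$ determine $\omega$. Summing~\eqref{eq:step} over $j$ gives
\begin{equation}\label{eq:sum}
H(\omega)\le\E\sum_tv_{1,t}(N)+\sum_j\mathcal E_j .
\end{equation}
Call user $j$ a \emph{record} in slot $t$ if $\kappa_{j,t}$ is strictly smaller than $N$ and than $\kappa_{i,t}$ for all $i<j$. Let $r_t$ be the number of records. By conditional independence, \eqref{eq:value} unrolls to
\[
\E\,v_{1,t}(N)=\E\Big[2N-2\min_j\kappa_{j,t}+\sum_{j\text{ a record}}\lambda(\kappa_{j,t})\Big].
\]
The last record attains the minimum. By~\eqref{eq:lambda}, its term $\lambda$ is at most $2\min_j\kappa_{j,t}+2$, and every other term is at most $\log N+1$. Hence
\[
\E\,v_{1,t}(N)\le2N+2+(\log N+1)\,\E(r_t-1)^+ .
\]

Inequality~\eqref{eq:sum} holds for each of the $K!$ orders of the users, with the same $\kappa_{j,t}$ and the same $\sum_j\mathcal E_j$. Average over the orders. After ties are broken by a fixed rule, the $i$th user of a random order is the smallest so far with probability $1/i$. Every record is such a user, and the first user always is one. So the average of $(r_t-1)^+$ is at most $\gamma_K$. Finally, average over $J$ and apply Lemma~\ref{le:max}.
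\end{proof}

\subsection{Sum capacity under specific fading laws}

\begin{corollary}
Write $\Cs(\rho)=\log\rho+c(\rho)\log\log\rho$. As $\rho\to\infty$:
\begin{itemize}
\item \emph{Separated users.} If $P_1,\dots,P_K$ are mutually singular, then $c(\rho)\to\gamma_K$.
\item \emph{Shared and private scatterers.} Let $s$ be constant and $P_j=(1-p)Q_0+pQ_j$, where $Q_1,\dots,Q_K$ are mutually singular. Then $c(\rho)\to p\,\gamma_K$.
\item \emph{Finite-rate feedback.} Let the users have independent isotropic Rayleigh fading. Each reports which of $2^b$ fixed cells of equal measure contains its direction. Then every limit point of $c(\rho)$ lies in $[(1-2^{-b})\gamma_K,\ \gamma_K]$.
\item \emph{Rician fading.} Let $h_j\sim\mathcal{CN}(\mu_j,\varsigma^2I)$ with nonzero, pairwise non-parallel means. Then the limit points of $c(\rho)$ are at most $\gamma_K$, and they tend to $\gamma_K$ as $\varsigma\to0$.
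\end{itemize}
\end{corollary}
\begin{proof}
Apply~\eqref{eq:main}. In the first two cases, let $A_i$ carry $P_i$ or $Q_i$ and be null for the other $P_j$ or $Q_j$, $j\ge1$. This gives $\delta=\tau=1$ and $\delta=\tau=p$, respectively. In the third case, let $A_i$ be the event that $\theta$ lies in the cell reported by user $i$. Then $P_i(A_i)=1$ and $P_j(A_i)=2^{-b}$ for $j\ne i$. In the last case, take disjoint neighborhoods of the directions of the means, which gives $\delta\to1$.
\end{proof}

In particular, one feedback bit per user already gives a coefficient of order $\log K$, and no fixed number of bits gives more.

\begin{remark}
Superpositions of Gaussian codebooks cannot obtain this gain. If $X$ is Gaussian given $s$, then~\eqref{eq:ball}, applied to the top eigenvector of its covariance, shows that $|J_i(X)-J_j(X)|\le C$. Consider any sum $X^{(0)}$ of independent Gaussian streams, in which each user decodes some streams and treats the others as noise. This includes linear precoding with rate splitting. Let $X^{(j)}$ be the sum of the streams decoded by none of the users $1,\dots,j$. The streams first decoded by user $j$ have total rate at most $J_j(X^{(j-1)})-J_j(X^{(j)})$. Summing over $j$ gives a sum rate of at most $\log\rho+C$. When $\delta>0$, the gap to capacity of all such schemes is therefore unbounded. This is in contrast with the channels of~\cite{HN}.
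\end{remark}

\section{Conclusion}

With channel knowledge of fixed precision at the transmitter, serving $K$ users together can add $(\frac12+\dots+\frac1K)\log\log\rho$ bits to the single-user capacity, and no more to this order. The gain grows slowly with SNR, but it rules out a constant-gap approximation of the downlink by time division or by superposed Gaussian codebooks. The exact coefficient for general overlapping direction laws remains open, as does the case of fading with memory.

\appendices

\section{Proof of Lemma~\ref{le:hole}}\label{ap:hole}

A \emph{slab} in $\mathbb R^d$ is a set $\{0<g<1\}$, where $g$ is a nonconstant affine function.

\begin{lemma}\label{le:digits}
Let $\Sigma$ be a union of $q\ge1$ slabs. Let $\Gamma_0\subset\Sigma$ and $\Gamma_1\subset\mathbb R^d\setminus\overline\Sigma$ be compact. There is a constant $C'$ such that, for every $m\ge1$, there is a family $\F$ of $F=2^{qm}$ affine functions, with coefficients at most $C'F$, having the following properties.
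\begin{enumerate}
\item[(i)] For $x\in\Gamma_1$, the $F$ values $f(x)$ are at mutual distance at least $1$.
\item[(ii)] For $x\in\Gamma_0$, the integers $\lfloor f(x)\rfloor$ take at most $C'F/m$ values.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g_1,\dots,g_q$ define the slabs. Choose $a\ge1$ with $1/a\le|g_i(x)-u|\le a$ for all $i$, $x\in\Gamma_1$ and $u\in[0,1]$. For $k=(i-1)m+l$ with $1\le l\le m$, put
\[
\psi_k=2^ka^{2i}(1+a/m)^k\,(g_i-l/m).
\]
Let $\F$ consist of all subset sums of $\psi_1,\dots,\psi_{qm}$. Since $(1+a/m)^{qm}\le e^{aq}$, the coefficients of $\psi_k$ are at most $C'2^k$.

On $\Gamma_1$, the factor $|g_i-l/m|$ falls by at most a factor $1+a/m$ when $l$ increases by one, and by at most $a^2$ when $i$ increases. Hence $|\psi_{k+1}|\ge2|\psi_k|$, and $|\psi_1|\ge1$. This proves (i).

By compactness there is $\eta>0$ such that every $x\in\Gamma_0$ has $\eta\le g_i(x)\le1$ for some $i$. Let $l=\lceil mg_i(x)\rceil\ge\eta m$ and $k=(i-1)m+l$. For $0\le r<l$ we have $|\psi_{k-r}(x)|\le C'2^{k-r}(r+1)/m$. The terms from earlier slabs total at most $C'2^{k-l}$. So, after enlarging $C'$, all subset sums of the first $k$ terms lie in an interval of length $C'2^k/m$. There are $2^{qm-k}$ choices for the other terms, and $2^k\ge2^{\eta m}\ge m/C'$. This proves (ii).
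\end{proof}

\begin{lemma}\label{le:slabs}
Let $d\ge2$, and let $\mu$ be a finite, absolutely continuous measure on $\mathbb R^d$. For every measurable $A$ and $\epsilon>0$ there is a finite union $\Sigma$ of slabs with $\mu(A\triangle\Sigma)<\epsilon$.
\end{lemma}
\begin{proof}
The sets with this property are closed under finite unions and under limits in measure. So we may take $A$ to be a cube and, after an affine map, $A=[0,1]^d$. By absolute continuity it suffices, for each $R\ge2$, to make the volume of $(A\triangle\Sigma)\cap[-R,R]^d$ arbitrarily small.

Write points as $(x,y)\in\mathbb R^{d-1}\times\mathbb R$, and fix $\eta\in(0,1)$. Let
\[
\Gamma_1=[0,1]^{d-1},\qquad\Gamma_0=[-R,R]^{d-1}\setminus(-\eta,1+\eta)^{d-1}.
\]
The set $\Gamma_0$ is covered by $2(d-1)$ slabs whose closures miss $\Gamma_1$. Take $\F$ from Lemma~\ref{le:digits}. Choose $C_2$, independent of $m$, with $|f|+1\le C_2F$ on $[-R,R]^{d-1}$. Put $\xi=\eta/(C_2F)$ and
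\[
S=\bigcup_{f\in\F}\{(x,y):|y-\xi f(x)|<\xi/2\}.
\]
This is a union of slabs. Its sections over $[-R,R]^{d-1}$ lie in $(-\eta,\eta)$. They have length $\eta/C_2$ over $\Gamma_1$, and length at most $2C'\eta/(C_2m)$ over $\Gamma_0$.

Let $\Sigma$ be the union of $r$ vertical translates of $S$, with independent shifts uniform on $[-\eta,1+\eta]$. Each translate covers a given point of $A$ with probability at least $\eta/(3C_2)$. So for some $r$ independent of $m$, and some choice of shifts, $A\setminus\Sigma$ has volume at most $\eta$. The part of $\Sigma$ over $\Gamma_0$ has volume tending to zero as $m\to\infty$. The rest of $\Sigma\cap[-R,R]^d$ lies in $(-2\eta,1+2\eta)^d$, which exceeds $A$ by volume $O(\eta)$. Let $m\to\infty$ and then $\eta\to0$.
\end{proof}

We now prove Lemma~\ref{le:hole}. Almost every direction is proportional to a vector $(1,w)$ with $w\in\mathbb C^{M-1}$. Identify it with $x=({\rm Re}\,w,{\rm Im}\,w)\in\mathbb R^{2M-2}$. Apply Lemma~\ref{le:slabs} to $A$ and $\mu=\sum_jQ_j$. We obtain a union $\Sigma$ of $q$ slabs, and compact sets $\Gamma_0\subset\Sigma$ and $\emptyset\ne\Gamma_1\subset\mathbb R^{2M-2}\setminus\overline\Sigma$, such that for all $j$
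\begin{equation}\label{eq:sets}
Q_j(\Gamma_0)\ge Q_j(A)-\epsilon,\qquad Q_j(\Gamma_1^c)\le Q_j(A)+\epsilon .
\end{equation}
Take $\F$ from Lemma~\ref{le:digits} with $m=\max\{1,\lfloor(\log\Lambda)/q\rfloor\}$. Then $\log F$ and $\log m$ are within $C_\epsilon$ of $\log\Lambda$ and $\log\log\Lambda$.

For $f(x)=a_0+a^T{\rm Re}\,w+b^T{\rm Im}\,w$, let $v_f=(\mathrm ia_0,\ b+\mathrm ia)\in\mathbb C^M$. Then ${\rm Im}\,(1,w)^Tv_f=f(x)$. Define
\[
V=v_f+FU\,(1,0,\dots,0)^T,
\]
where $f$ is uniform on $\F$ and $U$ is independent and uniform on $[0,1]$. Then $\|V\|\le C_\epsilon\Lambda$. The imaginary part of $(1,w)^TV$ is $f(x)$. Given $f$, its real part is uniform on an interval of length $F$.

\emph{Upper bound:} For every direction, $I_\theta(V)\le2\log\Lambda+C_\epsilon$ by the power bound. On $\Gamma_0$, the variable $\lfloor(1,w)^TV\rfloor$ takes at most $C_\epsilon F^2/m$ values. So Lemma~\ref{le:basic} gives $I_\theta(V)\le2\log\Lambda-\log\log\Lambda+C_\epsilon$ there. With~\eqref{eq:sets}, this is the required upper bound.

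\emph{Lower bound:} On $\Gamma_1$, each value of $\lfloor(1,w)^TV\rfloor$ has probability at most $F^{-2}$. So $I_\theta(V)\ge2\log\Lambda-C_\epsilon$ there. Fix one $w\in\Gamma_1$ and an independent copy $V'$. Since $\|V-V'\|\ge|(1,w)^T(V-V')|/C_\epsilon$, the same bound on probabilities gives
\[
\E\min\{1,\|V-V'\|^{-2}\}\le C_\epsilon F^{-2}\sum_{z\in\mathbb Z^2,\ |z|\le C_\epsilon F}\frac1{1+|z|^2}\le C_\epsilon\Lambda^{-2}\log\Lambda .
\]
Let $p=Q_j(\Gamma_1^c)$, and suppose $p>0$. Let $\theta$ have the law $Q_j$ conditioned on $\Gamma_1^c$, whose density is at most $C_\epsilon/p$. By Jensen's inequality and~\eqref{eq:ball},
\[
H(\lfloor\theta^TV\rfloor\,|\,\theta)\ge-\log\P\big(\lfloor\theta^TV\rfloor=\lfloor\theta^TV'\rfloor\big)\ge2\log\Lambda-\log\log\Lambda-\log(1/p)-C_\epsilon .
\]
Since $p\log(1/p)\le1$, we obtain $\E_{Q_j}I_\theta(V)\ge2\log\Lambda-p\log\log\Lambda-C_\epsilon$. This also holds for $p=0$. Now use~\eqref{eq:sets}.\hfill$\square$

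\section{Proof of Lemma~\ref{le:slot}}\label{ap:slot}

The ratio is nonnegative, so at the cost of a factor $B$ we may take $\theta$ uniform on the unit sphere. Split the numerator according to whether $\kappa(\Delta)<\sigma$.

\emph{Differences below the cut:} By~\eqref{eq:align}, this part has mean at most
\[
C\int_{\kappa(\Delta)<\sigma}\eta(\kappa(\Delta))\,4^{-\kappa(\Delta)}\,d\nu .
\]
The integral does not depend on $\theta$, and it is at most the denominator. So this part contributes at most $C$.

\emph{Differences at or above the cut:} List the atoms with $\kappa\ge\sigma$ as $\Delta_1,\dots,\Delta_r$ in order of increasing norm, with masses $\nu_i$ and scales $\kappa_i$. We may assume $r\ge1$. Let $b=2^{\sigma+1}$, and put
\[
u_i(\theta)=4^{-\sigma}\sum_{l\le i}\nu_l\one\{|\theta^T\Delta_l|\le b\},\quad
u(\theta)=4^{-\sigma}\sum_{l\le r}\nu_l\one\{|\theta^T\Delta_l|\le4b\},\quad
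u_*=\frac1N\sum_{l\le r}\nu_l4^{-\kappa_l}.
\]
The term $k=\sigma$ shows that the denominator is at least $\eta(\sigma)u(\theta)$. The terms $k=\kappa_l$ show that it is at least $\eta(\sigma)u_*$. It therefore suffices to prove
\begin{equation}\label{eq:leng}
\sum_i\nu_i\,\E\frac{\one\{|\theta^T\Delta_i|\le2\}}{u_*+u(\theta)}\le C\log N .
\end{equation}

Fix $i$, and consider the events $E_1=\{|\theta^T\Delta_i|\le2\}$ and $E_2=\{|\theta^T\Delta_i|\le b\}$. By~\eqref{eq:ball},
\begin{equation}\label{eq:tubes}
\P(E_1)\le C4^{-\kappa_i},\qquad4^{\sigma-\kappa_i}\le\P(E_2)\le C4^{\sigma-\kappa_i}.
\end{equation}
For $\Delta_i\ne0$ write $\theta=z\overline{\Delta}_i/\|\Delta_i\|+\sqrt{1-|z|^2}\,\zeta$. Here $\zeta$ is a uniform unit vector orthogonal to $\overline\Delta_i$, independent of $z$. Both events depend only on $z$, and both imply $|z|\le a$, where $a=\min\{1,b/\|\Delta_i\|\}$.

Couple $\theta$ conditioned on $E_1$ with $\tilde\theta$ conditioned on $E_2$ by using the same $\zeta$. Then $\|\theta-\tilde\theta\|\le3a$. For $l\le i$ this gives $|\theta^T\Delta_l|\le|\tilde\theta^T\Delta_l|+3b$, and hence $u(\theta)\ge u_i(\tilde\theta)$. If $\Delta_i=0$, take $\tilde\theta=\theta$. With~\eqref{eq:tubes} and $u_0=0$, we obtain
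\[
\nu_i\,\E\frac{\one_{E_1}}{u_*+u}\le C4^{-\sigma}\nu_i\,\E\frac{\one_{E_2}}{u_*+u_i}=C\,\E\frac{u_i-u_{i-1}}{u_*+u_i}\le C\,\E\ln\frac{u_*+u_i}{u_*+u_{i-1}} .
\]
The sum over $i$ telescopes to $C\,\E\ln(1+u_r/u_*)$. By~\eqref{eq:tubes}, $\E u_r\le CNu_*$. Jensen's inequality now gives~\eqref{eq:leng}.\hfill$\square$

\section{Proof of Lemma~\ref{le:max}}\label{ap:max}

Let $X'$ be an independent copy of $X$, and define
\[
A(x)=\E'\prod_t4^{-\kappa(X'_t-x_t)},\qquad J=\lfloor-\log A(X)\rfloor .
\]
Since $\P(X=x)\le A(x)\le1$, the integer $J$ is nonnegative with mean at most $H(\omega)$. This gives the bound on $H(J)$. Fix a user and drop its index. We first show that, given $J$, the Shannon entropy and the collision entropy of $Y$ differ by $O(n\log N)$.

For $\mathbf k\in\{0,\dots,N\}^n$ let $b_{\mathbf k}(x)=\P'(\|X'_t-x_t\|\le2^{k_t}\text{ for all }t)$. Then $A(x)\le\sum_{\mathbf k}b_{\mathbf k}(x)\prod_t4^{-k_t}$. Let $\mathbf k=\mathbf k(x)$ maximize the summand. Describe $Y$ in three parts.
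\begin{itemize}
\item The vector $\mathbf k(X)$ costs at most $n\log(N+1)$ bits.
\item The cells $\lfloor X_t/2^{k_t}\rfloor$ cost at most $-\E\log b_{\mathbf k}(X)+Cn$ bits. Indeed, the probabilities of the products of their $2^{k_t}$-neighborhoods sum to at most $C^n$, and the true one is at least $b_{\mathbf k}(X)$.
\item Given the cells and $\theta$, the output costs at most $\E\sum_t(2k_t+C)$ bits.
\end{itemize}
Hence
\begin{equation}\label{eq:shannon}
H(Y|\theta,J)\le H(Y|\theta)\le\E J+2n\log(N+1)+Cn .
\end{equation}
By~\eqref{eq:align}, the probability over $\theta$ and $X'$ that $X'$ has the same output as $x$ is at most $C^nA(x)$. Therefore $\E[d(Y)|J=i]\le C^n2^{-i}/\P(J=i)$. Adding~\eqref{eq:shannon} gives
\begin{equation}\label{eq:flat}
H(Y|\theta,J)+\E\log\E[d(Y)|J]\le2n\log(N+1)+Cn+H(J).
\end{equation}

The Hardy--Littlewood theorem~\cite[Ch.~I, Thm.~1]{Stein} states that, for $0<\alpha\le1$, the centered maximal operator in the plane has norm at most $C/\alpha$ on $L^{1+\alpha}$. Applying it to step functions gives the same on $\mathbb Z^2$. Applying that in each slot in turn gives $\|\Mx d\|_{1+\alpha}\le(C/\alpha)^n\|d\|_{1+\alpha}$. It follows that
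\[
\E\Big[\frac{\Mx d(Y)^{1+\alpha}}{d(Y)}\,\Big|\,J\Big]\le(C/\alpha)^{(1+\alpha)n}\,\E[d(Y)^\alpha|J]\le(C/\alpha)^{(1+\alpha)n}\,\E[d(Y)|J]^\alpha .
\]
Take logarithms, apply Jensen's inequality, and use $\E\log d(Y)=-H(Y|\theta,J)$:
\[
\E\log\frac{\Mx d(Y)}{d(Y)}\le n\log\frac C\alpha+\frac\alpha{1+\alpha}\Big(H(Y|\theta,J)+\E\log\E[d(Y)|J]\Big).
\]
The choice $\alpha=1/\log N$ and~\eqref{eq:flat} complete the proof.\hfill$\square$

\end{document}
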